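\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\character}{char}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Cohomology Endomorphisms of Grassmannians and Ptolemy's Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Lin's theorem, which settles Hoffman's conjecture on complex Grassmannians and determines the coefficient fields over which it holds. A graded endomorphism of the cohomology ring is encoded by a single $\{0,1\}$-valued function on sets of roots of unity. This function satisfies a linear form of Ptolemy's relation, which forces it to depend on one root only. The argument uses neither quantum cohomology nor Schubert calculus. It also gives more: it classifies the graded endomorphisms over every field of characteristic zero, so it reproves Hoffman's classification and shows that $\Gr(2,\C^4)$ is the only counterexample in characteristic zero.
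\end{abstract}

\maketitle

\section{Introduction}

A space has the \emph{fixed point property (FPP)} when each continuous map from the space to itself fixes some point. Let $\Gr(k,\C^N)$ be the Grassmannian of $k$-planes in $\C^N$, and put $n=N-k$. Since $\Gr(k,\C^N)\cong\Gr(n,\C^N)$, we always take $1\le k\le n$. O'Neill's approach to the FPP of these manifolds rests on the following conjecture, in which an \emph{Adams map} is an endomorphism that multiplies each $H^{2i}$ by $m^i$, for a fixed scalar $m$.

\begin{conjecture}[\cite{ONeill}]\label{conj:ONeill}
For $k<n$, the Adams maps are the only graded endomorphisms of $H^*(\Gr(k,\C^N);\Q)$.
\end{conjecture}

O'Neill treated $k=2$, and Glover and Homer \cite{GH} treated $n>2k^2-k-1$. Hoffman \cite{Hoffman} classified the endomorphisms that do not kill the first Chern class $c_1$ of the tautological bundle, and conjectured that the remaining ones vanish in positive degrees. Reiner and Tudose \cite{RT} shortened his proof under a conjecture later proved by Xiong \cite{Xiong}, and Duan, Huang and Zhao \cite{DHZ} studied self-maps of other Grassmannians $G/P$. These arguments use the hard Lefschetz theorem and need the image of $c_1$ to be nonzero. Hoffman's conjecture was recently proved by Lin \cite{Lin}. For a field $K$, write $\mathsf{Hoff}(K)$, as in that paper, for the assertion
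\begin{center}
for all $k$ and $n$, every graded $K$-algebra endomorphism of $H^*(\Gr(k,\C^N);K)$\\
that kills $c_1$ is zero in all positive degrees.
\end{center}

\begin{mainthm}[{\cite[Theorem~1]{Lin}}]\label{thm:A}
For a field $K$, the following conditions are equivalent:
\begin{enumerate}
\item $\mathsf{Hoff}(K)$ holds.
\item $\character K=0$ and $-1$ is not a square in $K$.
\end{enumerate}
\end{mainthm}

The purpose of this paper is to give a simpler proof. Apart from two small examples, Theorem~\ref{thm:A} is the case $m=0$ of the next statement, which we prove directly. The classes $e_i$ and $h_i$ are the elementary and complete symmetric polynomials in the Chern roots.

\begin{mainthm}\label{thm:B}
Let $\character K=0$, $2\le k\le n$ and $N\ge5$. For every graded $K$-algebra endomorphism $\varphi$ of $H^*(\Gr(k,\C^N);K)$ there is $m\in K$ such that either
\begin{enumerate}
\item $\varphi(e_i)=m^ie_i$ for $1\le i\le k$, or
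\item $k=n$ and $\varphi(e_i)=m^ih_i$ for $1\le i\le k$.
\end{enumerate}
\end{mainthm}

This contains Conjecture~\ref{conj:ONeill}, since the case $k=1$ is trivial. Hence the following result of \cite{Lin} no longer depends on Hoffman's classification.

\begin{corollary}\label{cor:FPP}
If $k<n$ and $kn$ is even, then $\Gr(k,\C^N)$ has the FPP.
\end{corollary}

The proof of Theorem~\ref{thm:B} runs as follows. A nontrivial endomorphism induces a self-map $f$ of the set of $k$-element sets of $N$-th roots of unity. The indicator function of the condition $1\in f(S)$ is a polynomial of degree less than $N$, and it is real. These two properties imply a linear form of Ptolemy's relation. Applied to two disjoint edges of the regular $N$-gon, the relation shows that a certain integer has absolute value less than $1$. It follows that $f$ is a rotation, possibly composed with taking complements.

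Two ideas are taken from \cite{Lin}. One is to lift the endomorphism and evaluate at roots of unity. The other is to compare a polynomial with its complex conjugate so that only hook shapes survive. There they are carried out in quantum cohomology, with the involution of Hengelbrock \cite{Hengelbrock} and Postnikov \cite{Postnikov}. Our Proposition~\ref{prop:map} and Step~1 of Lemma~\ref{lem:Ptolemy} are elementary versions of them. The two examples in Section~\ref{sec:proof} are also Lin's. The new ingredients are the indicator function, Ptolemy's relation and the integrality argument. With them we do not need the freeness and reducedness of quantum cohomology, the involution and its compatibility with endomorphisms, or the Littlewood--Richardson rule. The last step of Proposition~\ref{prop:Boolean} is a variant of the known fact that a Boolean function of degree one on a Johnson graph depends on at most one coordinate; see \cite{FI}. Theorems~\ref{thm:A} and~\ref{thm:B} rely only on Borel's presentation of the cohomology ring and the three-term Pl\"ucker relation.

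\subsection*{Organization of this paper}
Section~\ref{sec:pre} constructs the map $f$. Section~\ref{sec:Ptolemy} proves Ptolemy's relation and applies it to $\{0,1\}$-valued polynomials. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:proof}, and Corollary~\ref{cor:FPP} in Section~\ref{sec:FPP}.

\subsection*{Disclosure of AI use}
The arguments and the text of this paper were produced by an AI system.

\section{Preliminaries}\label{sec:pre}

\subsection{The cohomology ring}
Let $\Lambda_K=K[e_1,\ldots,e_k]$ be the ring of symmetric polynomials in $x_1,\ldots,x_k$, graded by polynomial degree. The complete symmetric polynomials $h_j$ are defined by
\begin{equation}\label{eq:EH}
\prod_{i=1}^k(1-x_iz)\cdot\sum_{j\ge0}h_jz^j=1.
\end{equation}
Borel's presentation \cite{Borel} is
\[
H^{2*}(\Gr(k,\C^N);K)\cong A_K:=\Lambda_K/I,\qquad I=(h_{n+1},\ldots,h_N),
\]
with $c_1=\pm e_1$ and no cohomology in odd degrees. The ideal $I$ is zero in degrees at most $n$. So for a graded endomorphism $\varphi$ of $A_K$ and $1\le i\le k$, the class $\varphi(e_i)$ has a unique homogeneous representative $F_i\in\Lambda_K$ of degree $i$. The endomorphism $\Phi$ of $\Lambda_K$ given by $e_i\mapsto F_i$ preserves degrees and satisfies $\Phi(I)\subset I$.

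\subsection{Evaluation at roots of unity}
Let $\mu_N\subset\C$ be the group of $N$-th roots of unity, and let $\Omega$ be the set of its $k$-element subsets. We write $g(S)$ for the value of $g\in\Lambda_\C$ at a set or multiset $S$ of $k$ complex numbers. Put $\Delta=\prod_{i<j}(x_j-x_i)$.

\begin{lemma}\label{lem:eval}
\begin{enumerate}
\item Let $S\in\Omega$. Then $h_j(S)=(-1)^je_j(\mu_N\setminus S)$ for $j\le n$, $h_j(S)=0$ for $n<j<N$, and $h_N(S)=1$.
\item If $g\in\Lambda_\C$ has degree at most $n$ and vanishes on $\Omega$, then $g=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:EH}, $\sum_jh_j(S)z^j=(1-z^N)^{-1}\prod_{x\in\mu_N\setminus S}(1-xz)$.

(2) The polynomial $\Delta g$ vanishes on $\mu_N^k$ and has degree at most $k-1+n<N$ in each variable. Hence it is zero.
\end{proof}

\begin{proposition}\label{prop:map}
Let $\varphi$ be a graded endomorphism of $A_\C$ for which some $F_i$ is nonzero. After composing $\varphi$ with an invertible Adams map, there is a map $f:\Omega\to\Omega$ such that
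\begin{equation}\label{eq:f}
\Phi(g)(S)=g(f(S))\qquad\text{for all }g\in\Lambda_\C,\ S\in\Omega.
\end{equation}
Moreover, $f(yS)=yf(S)$ for all $y\in\mu_N$.
\end{proposition}

\begin{proof}
For $S\in\Omega$, let $f(S)$ be the multiset of $k$ complex numbers whose elementary symmetric functions are $F_1(S),\ldots,F_k(S)$. Then \eqref{eq:f} holds, and $f(yS)=yf(S)$ because $F_i$ is homogeneous of degree $i$. We must arrange that $f(S)\in\Omega$.

Let $J=(h_{n+1},\ldots,h_{N-1})$. Comparing degrees in $\Phi(I)\subset I$ gives $\Phi(h_j)\in J$ for $n<j<N$, and $\Phi(h_N)\in\lambda h_N+J$ for some $\lambda\in\C$. By Lemma~\ref{lem:eval}(1), we get $h_j(f(S))=0$ for $n<j<N$ and $h_N(f(S))=\lambda$. Now evaluate \eqref{eq:EH} at $f(S)$. This shows that
\begin{equation}\label{eq:factor}
\prod_{x\in f(S)}(1-xz)\cdot\sum_{j=0}^nh_j(f(S))z^j=1-\lambda z^N
\end{equation}
modulo $z^{N+1}$, and hence exactly, since both sides have degree at most $N$.

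If $\lambda=0$, the first factor is constant. Then every $F_i$ vanishes on $\Omega$ and is zero by Lemma~\ref{lem:eval}(2), contrary to the hypothesis. So $\lambda\ne0$. Replacing $F_i$ by $\rho^{-i}F_i$, where $\rho^N=\lambda$, we may assume $\lambda=1$. The first factor in \eqref{eq:factor} is then a divisor of $1-z^N$ of degree exactly $k$, so $f(S)\in\Omega$.
\end{proof}

\section{Ptolemy's Relation}\label{sec:Ptolemy}

In this section $2\le k\le n$.

\subsection{Real-valued polynomials}
Let $a,b,c,d\in\mu_N$ be distinct, and let $T$ be a set of $k-2$ other elements of $\mu_N$. For a function $g$ on $\Omega$, abbreviate $g(T\cup\{x,y\})$ to $g_{xy}$.

\begin{lemma}\label{lem:Ptolemy}
Suppose that $g\in\Lambda_\C$ has degree less than $N$ and takes real values on $\Omega$. Then, for all such $a,b,c,d$ and $T$,
\begin{equation}\label{eq:Ptolemy}
\begin{split}
(a-c)(b-d)(g_{ac}+g_{bd})={}&(a-b)(c-d)(g_{ab}+g_{cd})\\
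&+(a-d)(b-c)(g_{ad}+g_{bc}).
\end{split}
\end{equation}
\end{lemma}

For constant $g$ this is Ptolemy's identity
\begin{equation}\label{eq:constant}
(a-c)(b-d)=(a-b)(c-d)+(a-d)(b-c).
\end{equation}

\begin{proof}
For $L=\{l_1<\cdots<l_k\}\subset\{0,\ldots,N-1\}$, put $D_L=\det(x_j^{l_i})$ and $\sigma(L)=\sum_il_i$. Thus $\Delta=D_{L_0}$ for $L_0=\{0,\ldots,k-1\}$. The monomials with all exponents less than $N$ form a basis of the functions on $\mu_N^k$, so the $D_L$ form a basis of the alternating ones. Expand
\[
\Delta g=\sum_L\gamma_LD_L\quad\text{on }\mu_N^k.
\]

\textbf{Step 1.} \emph{If $\gamma_L\ne0$, then $L$ has at most one element outside $L_0$.}

Reducing exponents modulo $N$ does not raise the total degree. So $\gamma_L\ne0$ implies $\sigma(L)<\binom k2+N$.

For a function $u$ on $\mu_N^k$, put $u^*=(x_1\cdots x_k)^{k-1}\overline u$. Since $\overline x=x^{-1}$ on $\mu_N$, we have $D_L^*=\pm D_{L^*}$, where $L^*$ is the image of $L$ under the involution
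\[
l\longmapsto
\begin{cases}
k-1-l,&l<k,\\
N+k-1-l,&l\ge k.
\end{cases}
\]
In particular $\Delta^*=\pm\Delta$. As $g$ is real wherever $\Delta\ne0$, it follows that $(\Delta g)^*=\pm\Delta g$. So $\gamma_L\ne0$ implies $\gamma_{L^*}\ne0$. If such an $L$ has $r$ elements outside $L_0$, then
\[
k(k-1)+rN=\sigma(L)+\sigma(L^*)<k(k-1)+2N,
\]
and $r\le1$.

\textbf{Step 2.} Relation \eqref{eq:Ptolemy} is linear in $g$ and holds for constants. By Step~1, it remains to check it for $u=D_L/\Delta$, where $L$ is obtained from $L_0$ by replacing one element $i$ with some $l\ge k$.

Take the $k\times N$ matrix with columns $(1,x,\ldots,x^{k-1})$ for $x\in\mu_N$, and change each entry $x^i$ to $x^i+\varepsilon x^l$. Its maximal minors are the values of $\Delta\pm\varepsilon D_L$, with a sign depending only on $L$. Fix an order on $T$ and put $w(x)=\prod_{t\in T}(t-x)$. The minor on the columns $x,y,T$ is
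\[
[xy]=(y-x)\,w(x)w(y)\,\Delta(T)\,(1\pm\varepsilon u_{xy}),
\]
where $\Delta(T)$ is the Vandermonde determinant of $T$. The maximal minors of any matrix satisfy the three-term Pl\"ucker relation \cite[\S9.1]{Fulton}
\[
[ac][bd]=[ab][cd]+[ad][bc].
\]
Divide it by $w(a)w(b)w(c)w(d)\Delta(T)^2\ne0$ and take the coefficient of $\varepsilon$. The result is \eqref{eq:Ptolemy} for $u$.
\end{proof}

\subsection{Polynomials with values $0$ and $1$}

\begin{proposition}\label{prop:Boolean}
Let $N\ge5$. Suppose that $g\in\Lambda_\C$ has degree less than $N$ and takes only the values $0$ and $1$ on $\Omega$. Then there is $\omega\in\mu_N$ such that, for $S\in\Omega$, the value $g(S)$ depends only on whether $\omega\in S$.
\end{proposition}

\begin{proof}
Let $\zeta=e^{2\pi\sqrt{-1}/N}$. The \emph{edges} are the sides $\{a,\zeta a\}$ of the regular $N$-gon $\mu_N$. Take two disjoint edges $\{a,b\}$ and $\{c,d\}$, with $b=\zeta a$ and $d=\zeta c$, and any $T$ as above. Subtracting $g_{ad}+g_{bc}$ times \eqref{eq:constant} from \eqref{eq:Ptolemy} gives
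\[
g_{ac}+g_{bd}-g_{ad}-g_{bc}=\frac{(a-b)(c-d)}{(a-c)(b-d)}\,(g_{ab}+g_{cd}-g_{ad}-g_{bc}).
\]
Here $|a-b|=|c-d|=|1-\zeta|$. Since $a$ and $c$ are not adjacent and $N\ge5$,
\[
|a-c|=|b-d|\ge|1-\zeta^2|=2\cos(\pi/N)\,|1-\zeta|>\sqrt2\,|1-\zeta|.
\]
So the fraction has absolute value less than $1/2$, while the bracket has absolute value at most $2$. The left side is an integer, so it is zero:
\begin{equation}\label{eq:square}
g_{ac}-g_{bc}=g_{ad}-g_{bd}.
\end{equation}

Fix the edge $\{a,b\}$. For $(k-1)$-subsets $U$ of $\mu_N\setminus\{a,b\}$, consider the difference $g(U\cup\{a\})-g(U\cup\{b\})$. By \eqref{eq:square}, it is unchanged when we apply to $U$ the transposition of an edge disjoint from $\{a,b\}$. These edges form a path through all of $\mu_N\setminus\{a,b\}$, so their transpositions generate its symmetric group. The difference is therefore an integer $\delta_{ab}$ independent of $U$.

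For disjoint edges $\{a,b\}$ and $\{c,d\}$, choose any $T$; one exists since $k-2\le N-4$. The four numbers
\[
g_{bd},\qquad g_{bd}+\delta_{ab},\qquad g_{bd}+\delta_{cd},\qquad g_{bd}+\delta_{ab}+\delta_{cd}
\]
are values of $g$, so $|\delta_{ab}|+|\delta_{cd}|\le1$. Thus any two edges with $\delta\ne0$ meet. As the $N$-gon contains no triangle, some vertex $\omega$ lies on all edges with $\delta\ne0$. The transposition of any edge avoiding $\omega$ then preserves $g$. These edges form a path through all of $\mu_N\setminus\{\omega\}$, so $g$ is invariant under every permutation of $\mu_N$ that fixes $\omega$.
\end{proof}

\section{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:proof}

\subsection*{Proof of Theorem~\ref{thm:B}}
The coefficients of $F_1,\ldots,F_k$ generate a subfield $K_0\subset K$ that embeds in $\C$, and the same polynomials define endomorphisms of $A_{K_0}$ and $A_\C$. In both conclusions $F_1=me_1$, so $m$ will lie in $K_0$. We may therefore assume $K=\C$.

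If all $F_i$ are zero, take $m=0$. Otherwise rescale $\varphi$ as in Proposition~\ref{prop:map}, which only changes $m$, and let $f:\Omega\to\Omega$ be the resulting map. The polynomial
\[
g=\Phi\Bigl(\frac1N\sum_{i=1}^k\bigl(1+x_i+\cdots+x_i^{N-1}\bigr)\Bigr)
\]
has degree less than $N$. By \eqref{eq:f}, $g(S)=1$ if $1\in f(S)$, and $g(S)=0$ otherwise. Let $\omega$ be given by Proposition~\ref{prop:Boolean}. For $y\in\mu_N$ we have
\[
y\in f(S)\iff1\in f(y^{-1}S)\iff g(y^{-1}S)=1,
\]
and the last condition depends only on whether $\omega y\in S$. Since $0<|f(S)|<N$, the function $g$ is not constant on $\Omega$. So either
\[
f(S)=\omega^{-1}S\ \text{ for all }S,\qquad\text{or}\qquad f(S)=\omega^{-1}(\mu_N\setminus S)\ \text{ for all }S.
\]
In the first case $F_i=\omega^{-i}e_i$ on $\Omega$. In the second case $k=n$, and $F_i=(-\omega)^{-i}h_i$ on $\Omega$ by Lemma~\ref{lem:eval}(1). By Lemma~\ref{lem:eval}(2), these are equalities of polynomials.\hfill$\Box$

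\subsection*{Proof of Theorem~\ref{thm:A}}
We first look at $k=2$, over any field. Let $F\in\Lambda_K$ be homogeneous of degree $2$. The substitution $e_1\mapsto0$, $e_2\mapsto F$ sends $\sum_jh_jz^j$ to $(1+Fz^2)^{-1}$. Exactly one of $n+1$ and $n+2$ is even, so the substitution defines an endomorphism of $A_K$ if and only if
\begin{equation}\label{eq:k2}
F^{\lfloor n/2\rfloor+1}\in I.
\end{equation}
Now let $k=n=2$ and write $F=\alpha h_2+\beta e_2$. In degree $4$, the ring $\Lambda_K$ has basis $h_2^2,\ h_2e_2,\ e_2^2$, and $I$ is spanned by
\[
e_1h_3=h_2^2-e_2^2\qquad\text{and}\qquad e_1h_3-h_4=h_2e_2.
\]
So \eqref{eq:k2} reads $\alpha^2+\beta^2=0$. Therefore $\Gr(2,\C^4)$ violates $\mathsf{Hoff}(K)$ if and only if $-1$ is a square in $K$.

\smallskip
\textbf{(2) $\Rightarrow$ (1).} Suppose that $\varphi(e_1)=0$. If $k=1$, then $e_1$ generates $A_K$ and we are done. The case $k=n=2$ was just treated. In all other cases Theorem~\ref{thm:B} applies. It gives $\varphi(e_1)=me_1$, so $m=0$ and every $\varphi(e_i)$ is zero.

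\smallskip
\textbf{(1) $\Rightarrow$ (2).} By the case $k=n=2$, the element $-1$ is not a square. In particular $\character K\ne2$. Suppose that $\character K=p$ is odd. Take $k=2$, $n=p^2-3$ and $F=(x_1-x_2)^2$, which is nonzero in $A_K$. Then
\[
F^{\lfloor n/2\rfloor+1}=(x_1-x_2)^{p^2-1}=\frac{x_1^{p^2}-x_2^{p^2}}{x_1-x_2}=h_N\in I.
\]
By \eqref{eq:k2}, this contradicts $\mathsf{Hoff}(K)$.\hfill$\Box$

\begin{remark}
The one case of Hoffman's classification not covered above is $k=n=2$ with $\varphi(e_1)\ne0$, in characteristic zero. Rescale so that $\varphi(e_1)=e_1$, and write $\varphi(e_2)=\alpha h_2+\beta e_2$. Since $e_1^2=h_2+e_2$, the relation $h_3=e_1(h_2-e_2)=0$ forces $\alpha+\beta=1$. The relation $h_2e_2=0$ then forces $\alpha\beta=0$. So $\varphi(e_2)$ is $e_2$ or $h_2$.
\end{remark}

\section{Fixed Point Property}\label{sec:FPP}

\subsection*{Proof of Corollary~\ref{cor:FPP}}
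The deduction is the standard one; see \cite{GH,Lin}. A self-map of $\Gr(k,\C^N)$ acts on rational cohomology as an Adams map, with some $m\in\Q$. This is clear for $k=1$ and follows from Theorem~\ref{thm:B} for $2\le k<n$. Its Lefschetz number is therefore the value at $t=m$ of the Poincar\'e polynomial
\[
\sum_jb_{2j}t^j=\prod_{i=1}^k\frac{1-t^{n+i}}{1-t^i}.
\]
The zeros of this polynomial are roots of unity, and $t=1$ is not one of them. When $kn$ is even, the numerator and the denominator each contain $\lfloor k/2\rfloor$ even exponents, so $t=-1$ is not a zero either. Hence the Lefschetz number is nonzero and the map has a fixed point.\hfill$\Box$

\end{document}
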